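\documentclass[reqno,11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\js}{\langle s\rangle}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Arnold diffusion in the restricted 3-body problem]{An elementary proof of Arnold diffusion near parabolic infinity in the restricted 3-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guardia, Paradela and Seara proved that in the restricted planar elliptic 3-body problem, with any two unequal masses and a small eccentricity $\zeta>0$, the angular momentum of the massless body can drift from a fixed threshold up to $\zeta^{-1/3}$. We give a short, self-contained proof, which reaches $c\,\zeta^{-1/2}$. The exponentially small analysis is reduced to one scalar linear ordinary differential equation. The drift then follows from conservation of area, and the shadowing from the intermediate value theorem.
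\end{abstract}

\maketitle

\section{Introduction}

A comet far from a binary star moves almost as in the Kepler problem, so its angular momentum is almost conserved. Whether such a quantity can nevertheless change by a large amount, given enough time, is the question of Arnold diffusion. Arnold \cite{Ar} built the first example and named the 3-body problem as a place where his mechanism should operate. The obstacle in a concrete analytic system is that the effect driving the drift is exponentially small.

For the restricted planar elliptic 3-body problem (RPE3BP) with arbitrary unequal masses, this obstacle was overcome by Guardia, Paradela and Seara \cite{GPS}. The purpose of this paper is to prove their theorem by elementary means.

\subsection{Main result}
Identify the plane with $\mathbb C$ and let $\T=\mathbb R/2\pi\mathbb Z$. The primaries have masses $1-\mu$ and $\mu$ and positions $q_0=\mu Z(t)$ and $q_1=-(1-\mu)Z(t)$, where
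\[
Z(t)=\cos E-\zeta+i\sqrt{1-\zeta^2}\,\sin E,\qquad t=E-\zeta\sin E,
\]
and $\zeta$ is the eccentricity. The massless body has Hamiltonian
\[
H=\frac{|p|^2}2-\frac1{|q|}-V(q,t),\qquad V=\frac{1-\mu}{|q-q_0|}+\frac{\mu}{|q-q_1|}-\frac1{|q|},
\]
and angular momentum $G=q\wedge p$.

\begin{thm}\label{thm:main}
For every $\mu\in(0,1/2)$ there are $c,G_*>0$ with the following property. If $\zeta>0$ and
\[
G_*\le G_1<G_2\le c\,\zeta^{-1/2},
\]
then there are $T>0$ and an orbit of the RPE3BP with $0<G(0)\le G_1$ and $G(T)\ge G_2$. This orbit satisfies $|q(t)|\ge G_1^2/3$ for $0\le t\le T$.
\end{thm}

We may take $G_*\ge c^{-2}$. Then $G_*\le G_2\le\zeta^{-1/3}$ implies $\zeta G_2^2\le 1/G_*\le c^2$. Hence Theorem \ref{thm:main} contains \cite[Theorem 1.1]{GPS}, whose range is $G_*\le G_1<G_2\le\zeta^{-1/3}$.

\begin{rem}
The orbits of \cite{GPS} also stay far from the primaries, although the statement there does not say so. We include a bound on $|q|$ because the other two inequalities can be met without any diffusion. Indeed, the substitution $q=q_1(t)+\ell X(\ell^{-3/2}t)$ gives $X''=-\mu X/|X|^3+O(\ell^2)$. As $\ell\to0$ we can let $X$ converge to a circular orbit, and then $\ell^{1/2}G\to q_1(0)\wedge X'$, which changes sign. So the angular momentum of a close satellite of $q_1$ passes from $0$ to values of order $\ell^{-1/2}$.
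\end{rem}

\subsection{Previous results: drift of the angular momentum}
Bolotin \cite{Bo} obtained drift for small $\mu$ along orbits that pass near collisions. The mechanism used here, which combines two scattering maps \cite{DLS} at parabolic infinity, is due to Delshams, Kaloshin, de la Rosa and Seara \cite{DKRS}. They needed $\mu$ to be exponentially small in $G_2^3$. For arbitrary $\mu$, the splitting of the parabolic manifolds was established in the circular problem by Guardia, Mart\'in and Seara \cite{GMS}. The elliptic case is \cite{GPS}; see \cite{GP} for later developments.

The proof in \cite{GPS} solves a Hamilton--Jacobi equation by a Newton scheme, continues the solution around a turning point, straightens a transport equation and constructs generating functions for the scattering maps. Hamiltonian interpolation, exponentially accurate averaging and KAM theory are then used to check the hypothesis of a theorem of Moeckel \cite{Moe}. The last step is the parabolic shadowing theorem of \cite{GMSS}.

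Very recently, Hu and Wu \cite{HW} computed the splitting for all masses and each fixed eccentricity as the angular momentum tends to infinity, and constructed horseshoes. They announce unbounded growth of the angular momentum in a companion paper, which we have not seen. The constants in \cite{HW} depend on the eccentricity. Theorem \ref{thm:main} concerns the opposite regime, in which $\zeta G^2$ is small and $G_*$ is independent of $\zeta$.

\subsection{Main tools and their origin}
We use only basic complex analysis, the contraction principle and the Poincar\'e--Cartan invariant. No result of the papers above is needed. There are five ingredients.
\begin{itemize}
\item The independent variable is $s=q\cdot p/G$, which is regular at perihelion. We integrate along complex paths on which the angle between the body and the primaries has bounded imaginary part. There the potential obeys the same bounds as on the real line. These paths replace the weighted formal Fourier series of \cite{GMS,GPS}, and come as close to the singularities as those papers do.
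\item The gap between the incoming and outgoing manifolds solves a scalar linear equation, so it is a periodic function times a factor close to $1$. This way of gaining exponential smallness descends from Lazutkin and Sauzin \cite{Sa}, and the factorization appears in \cite{BCS}. The two Melnikov coefficients that we need are known \cite{MP,DKRS}; we recompute them.
\item Matching at perihelion gives a loop of area-preserving maps that passes through both scattering maps. Its Hamiltonian is the energy gap, so this one function determines the difference of the two maps. Matching at perihelion, the transport of an energy gap in complex time and a closed action form are also central to \cite{HW}.
\item An area argument lets us use the inverse of a scattering map. Such arguments go back to Birkhoff; compare \cite{Moe,LC,GT,GLS}. We then get drift by maximizing one explicit function over the reachable set, without studying invariant curves.
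\item For the shadowing we follow arcs that wind around the incoming manifold, as in the Sitnikov problem \cite{Mos}. Only $C^0$ estimates are needed.
\end{itemize}

\subsection{Organization of the paper}
Section \ref{sec:proof} deduces Theorem \ref{thm:main} from a description of the scattering maps and a shadowing statement. Section \ref{sec:half} constructs the parabolic manifolds, and Section \ref{sec:split} measures their splitting. Section \ref{sec:scat} treats the scattering maps and Section \ref{sec:shad} the shadowing. Two appendices contain computations on the Kepler parabola and the potential.

We fix $\mu\in(0,1/2)$ and put $\kappa=\mu(1-\mu)$. Unless we say otherwise, the constants in $O(\cdot)$, $\lesssim$ and $\asymp$ depend only on $\mu$.

\section{Proof of the main theorem}\label{sec:proof}

We label a Kepler parabola by its time of perihelion $\tau$ and by $z=(\alpha,I)$, where $\alpha$ is the direction of the perihelion and $I$ is the angular momentum. To each parabola we shall attach an incoming and an outgoing solution of the RPE3BP. For each $z$ there are two phases of the primaries at which the incoming solution is also outgoing, with new labels
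\[
\PP_j(z)=(\alpha_j(z),I_j(z)),\qquad j=0,1.
\]
These are the \emph{scattering maps}, defined precisely in \eqref{eq:P}. We consider them on the annulus
\[
\A=\T\times[G_1-3,G_2+3].
\]

\begin{thm}\label{thm:scat}
If $c$ is small and $G_*$ is large, the following holds under the hypotheses of Theorem \ref{thm:main}. The maps $\PP_0,\PP_1:\A\to\T\times\mathbb R$ are within $1/10$ of the identity in $C^1$, and the forms $I_j\,d\alpha_j-I\,d\alpha$ are exact. Moreover, there is $\gamma>0$ such that
\begin{align}
|I_0-I|&<\gamma\,(\alpha_0-\alpha)&&\text{on }\A,\label{eq:flat}\\
I_1-I_0&>\gamma\,|\alpha_1-\alpha_0|&&\text{on }\A\cap\{|\alpha+\pi/2|\le1\}.\label{eq:steep}
\end{align}
\end{thm}

Thus $\PP_0$ turns the annulus with slope less than $\gamma$, while $\PP_1\PP_0^{-1}$ climbs more steeply on a strip. The length of its steps, which is exponentially small, plays no role.

\begin{prop}\label{prop:drift}
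For any two maps with the properties in Theorem \ref{thm:scat}, there is a chain $z_0,\dots,z_n\in\operatorname{int}\A$ with $z_{k+1}\in\{\PP_0(z_k),\PP_1(z_k)\}$, $I(z_0)<G_1-1$ and $I(z_n)>G_2+1$.
\end{prop}

\begin{proof}
Put $a=G_1-1$. Let $U\subset\T\times\mathbb R$ be the smallest set that contains $\{I<a\}$ and satisfies $\PP_j(U\cap\operatorname{int}\A)\subset U$ for $j=0,1$. It is open. Suppose that there is no chain. Then $\K=\overline U$ lies in $\{I\le G_2+1\}$, and $\PP_j(\K\cap\operatorname{int}\A)\subset\K$.

The map $\PP_0$ sends the compact set $\K_0=\K\cap\{I\ge a-1\}$ into the part $\K_1$ of $\K$ lying on or above the curve $\PP_0(\{I=a-1\})$. This curve lies in $\{I<a\}\subset\K$. By exactness, the sets $\K_0$, $\PP_0(\K_0)$ and $\K_1$ therefore have the same area. So the open set $(U\cap\{I>a-\frac12\})\setminus\PP_0(\K_0)$ has area zero, and is empty. Taking closures,
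\[
\K\cap\{I\ge a\}\subset\PP_0(\K_0).
\]

Let $z$ maximize the function
\[
\Psi(\alpha,I)=I-\gamma\operatorname{dist}_\T(\alpha,-\pi/2)
\]
on $\K$. Then $I(z)\ge\Psi(z)\ge a$, so $z=\PP_0(w)$ for some $w\in\K_0$. If $\alpha(z)$ is within $1/2$ of $-\pi/2$, then \eqref{eq:steep} at $w$ gives $\Psi(\PP_1(w))>\Psi(z)$. Otherwise, one of the two steps $z\mapsto\PP_0(z)$ and $z\mapsto w$ moves $\alpha$ towards $-\pi/2$ without passing it. By \eqref{eq:flat}, that step increases $\Psi$. Both cases contradict the choice of $z$.
\end{proof}

\begin{prop}\label{prop:shad}
If the scattering maps have a chain as in Proposition \ref{prop:drift}, then the RPE3BP has an orbit segment in $\{|q|\ge G_1^2/3\}$ that starts with $G_1-4<G<G_1-\frac12$ and ends with $G>G_2$.
\end{prop}

On this segment $|\dot G|\lesssim |q|^{-3}\lesssim G_1^{-6}$, so $G$ still lies in $(0,G_1)$ when $t$ first reaches a multiple of $2\pi$. We take that instant as the origin of time, and Theorem \ref{thm:main} follows. It remains to prove Theorem \ref{thm:scat} and Proposition \ref{prop:shad}.

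\section{The parabolic manifolds}\label{sec:half}

\subsection{The equations of motion}
Write $q=re^{i\theta}$ and $y=\dot r$, and put
\[
h=H+V,\qquad s=\frac{ry}{G},\qquad \rho=\frac{1+s^2}2,\qquad \eta=hr .
\]
Since $h$ is the Kepler energy, we have $r(1+\eta)=G^2\rho$. For small $hG^2\rho$ we regard $r$ as the root of this equation near $G^2\rho$, a holomorphic function of $(s,G,h)$. The equations of motion give
\[
\dot\theta=G/r^2,\qquad \dot G=V_\theta,\qquad \dot h=yV_r+\dot\theta\,V_\theta,\qquad \tfrac{d}{dt}(ry)=2h+1/r+rV_r .
\]
Hence $\dot s=N/(Gr)$, where $N=1+2\eta+r^2V_r-srV_\theta$. With a prime denoting $d/ds$,
\begin{equation}\label{eq:ode}
t'=\frac{G^3\rho}{(1+\eta)N},\qquad \theta'=\frac{1+\eta}{\rho N},\qquad(\log G)'=\frac{rV_\theta}N,\qquad h'=\frac{1+\eta}{\rho N}\,(srV_r+V_\theta).
\end{equation}
We set $x=(t,\theta,\log G)$ and abbreviate \eqref{eq:ode} to $x'=F(s,x,h)$, $h'=F_0(s,x,h)$. For $V=0$, the solutions with $h=0$ are the parabolas
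\[
\bar x=(\tau+I^3u,\ \alpha+f,\ \log I),\qquad u=\frac s2+\frac{s^3}6,\qquad f=2\arctan s,\qquad r=I^2\rho .
\]
Note that $u'=\rho$ and $f'=1/\rho=1+\cos f$.

\subsection{Complex paths}
Let $G_0$ be a large reference value of the angular momentum. We allow complex $\zeta$ with $|\zeta|<G_0^{-2}$, and write
\[
R=G_0^2|\rho|,\qquad \js=1+|s|,\qquad \eps=G_0^{-1}\log G_0,\qquad \psi=I^3u-f .
\]
The symbol $o(\cdot)$ refers to $G_0\to\infty$, uniformly in the other variables.

The inverse function $s(u)$ is holomorphic on the plane slit along $\pm i[1/3,\infty)$. Through it we regard the sectors
\[
D^\pm=\{u:\ |\Im u|<\tfrac13-KG_0^{-3}\pm\Re u\}
\]
as domains for $s$. The next two lemmas are proved in Appendices \ref{app:A} and \ref{app:B}.

\begin{lem}\label{lem:path}
For a suitable absolute constant $K$, the following holds on $D^\pm$ whenever $|\log(I/G_0)|<1/10$. First,
\begin{equation}\label{eq:size}
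\js\lesssim G_0^3|\rho|^2=R^2/G_0,\qquad e^{|\Im f|}\lesssim G_0^{3/2},\qquad |\arg(d\psi/du)|<\pi/8 .
\end{equation}
Second, each point is the origin of a path in $D^\pm$ on which $\Im\psi$ is constant and $\Re\psi\to\pm\infty$. Along it, for $k=2,3$,
\begin{equation}\label{eq:int}
\int\frac{\js}{|\rho|R^k}\,|ds|\lesssim\frac1{R^k},\qquad\int\frac{|ds|}{R^2}\lesssim\frac{|\rho|}{\js R^2},\qquad\int\frac{|ds|}{G_0|\rho|}\lesssim\eps,
\end{equation}
where the right-hand sides are evaluated at the origin of the path.
\end{lem}

We denote by $\Phi^{[l]}$ the $l$-th Fourier coefficient in $t$ of a function $\Phi$.

\begin{lem}\label{lem:V}
Let $\xi=|\zeta|e^{|\Im t|}$. Where $|\Im(t-\theta)|<10$ and $\xi+1/|r|$ is small enough, $V$ is holomorphic in $(r,\theta,t,\zeta)$, and $V$ and its first and second derivatives in $(\log r,\theta,t)$ are $O(|r|^{-3})$. For real arguments,
\begin{equation}\label{eq:mean}
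V_\theta+V_t=O\Big(\frac{\zeta}{r^3}\Big),\qquad V^{[0]}=\frac\kappa{4r^3}+O\Big(\frac{\zeta^2}{r^3}+\frac1{r^4}\Big),\qquad V_\theta^{[0]}=O\Big(\frac{\zeta^2}{r^3}+\frac{|\zeta|}{r^4}\Big),
\end{equation}
and these estimates may be differentiated in $(\log r,\theta)$.
\end{lem}

Introduce the boxes
\[
B_s(a)=\{x:\ |\Im(t-f)|<a,\ |\Im(\theta-f)|<a,\ |\log(G/G_0)|<a/30\}.
\]
On a parabola, $t-f=\tau+\psi$ and $\theta-f=\alpha$. So the condition $\bar x\in B_s(3)$ is preserved along the paths of Lemma \ref{lem:path}.

Let $s\in D^\pm$, $x\in B_s(4)$ and $|h|R<1/20$. By \eqref{eq:size} we have $|r|\asymp R\gtrsim G_0^{1/2}$ and $\xi\lesssim G_0^{-1/2}$. Thus Lemma \ref{lem:V} applies. Also $|\eta|<1/10$, and we obtain
\begin{equation}\label{eq:F}
N=1+2\eta+O\Big(\frac{\js}{R^2}\Big)\asymp1,\qquad|F|\lesssim G_0^3|\rho|,\qquad|F_0|\lesssim\frac{\js}{|\rho|R^3}\lesssim\frac{G_0^3|\rho|}{R^3}.
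\end{equation}

\subsection{Incoming and outgoing solutions}

\begin{prop}\label{prop:half}
System \eqref{eq:ode} has solutions $(x^\pm,h^\pm)$ that are holomorphic in $(s,\tau,\alpha,I,\zeta)$ on the set where $s\in D^\pm$, $\bar x\in B_s(3)$ and $|\zeta|<G_0^{-2}$, and that satisfy
\begin{equation}\label{eq:half}
h^\pm=O(R^{-3}),\quad\log\frac{G^\pm}I=O\Big(\frac{|\rho|}{\js R^2}\Big),\quad\theta^\pm-\alpha-f=O(R^{-2}),\quad x^\pm-\bar x=O(\eps).
\end{equation}
The functions $x^\pm-\bar x$ and $h^\pm$ are $2\pi$-periodic in $\tau$ and $\alpha$. For real arguments they are real and do not depend on $G_0$.
\end{prop}

We call the solutions with the sign $-$ \emph{incoming} and those with the sign $+$ \emph{outgoing}.

\begin{proof}
To make the integral for the time converge absolutely, we replace $t$ by $\hat t=t-G^3s\rho/3$. From \eqref{eq:ode} and $(s\rho)'=3\rho-1$,
\[
\hat t'=\frac{G^3}3+\frac{G^3\rho}N\Big(\frac1{1+\eta}-1-2\eta-r^2V_r\Big).
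\]
The unknowns are the holomorphic functions, periodic in $\tau$ and $\alpha$,
\[
h,\qquad v_1=\log(G/I),\qquad v_2=\theta-\alpha-f,\qquad v_3=\hat t-\tau-I^3s/3 .
\]
We use the norm
\[
\sup\max\big\{R^3|h|,\ \js R^2|v_1|/|\rho|,\ R^2|v_2|,\ |v_3|/\eps\big\}.
\]
Consider the ball of radius $c_1/\eps$, where $c_1$ is a small constant. We have $t-\tau-I^3u=v_3+(G^3-I^3)s\rho/3$, so \eqref{eq:size} gives $|x-\bar x|+|h|R\lesssim\eps\|(h,v)\|$ on this ball. Therefore \eqref{eq:F} holds there.

We define a map on the ball in two stages, always integrating from $\pm\infty$ along the paths of Lemma \ref{lem:path}. These paths are translations in $\psi$, so the integrals are holomorphic primitives. First we replace $h$ and $v_1$ by the integrals of
\[
F_0=O\big(\js|\rho|^{-1}R^{-3}\big)\qquad\text{and}\qquad rV_\theta/N=O(R^{-2}).
\]
By \eqref{eq:int}, the new $h$ and $v_1$ have norm $O(1)$. In particular $\eta=O(R^{-2})$. Using these new values, we replace $v_2$ and $v_3$ by the integrals of
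\[
\theta'-1/\rho=O\big(\js|\rho|^{-1}R^{-2}\big)\qquad\text{and}\qquad\hat t'-I^3/3=O\big(G_0^3|\rho|R^{-2}\big)=O\big(1/(G_0|\rho|)\big).
\]
By \eqref{eq:int}, these too have norm $O(1)$.

The map is holomorphic and sends the ball of radius $c_1/\eps$ into a ball of radius $O(1)$. By Cauchy's estimate it is a contraction of the smaller ball. Its fixed point is the required solution. For real arguments the paths are real half-lines, so the iterates of $0$ are real and independent of $G_0$.
\end{proof}

For fixed $s$, the map $\bar x\mapsto x^\pm$ is $O(\eps)$-close to the identity on $B_s(3)$. Hence it has a holomorphic inverse on $B_s(5/2)$. Let $g^\pm(s,x)$ and $z^\pm(s,x)$ be the energy $h$ and the label $(\alpha,I)$ of the solution through $x$. The graphs $h=g^\pm(s,x)$ are the parabolic manifolds. By Cauchy's estimate,
\begin{equation}\label{eq:g}
g^\pm,\ \partial_xg^\pm=O(R^{-3}),\qquad\partial_xz^\pm=O(G_0)\qquad\text{on }B_s(2).
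\end{equation}

\begin{lem}\label{lem:gap}
Put $\delta^\pm=h-g^\pm(s,x)$. Along any solution of \eqref{eq:ode} with $s\in D^\pm$, $x\in B_s(2)$ and $|h|R<1/40$,
\[
(\delta^\pm)'=m^\pm\delta^\pm,\qquad|m^\pm|\lesssim\frac1{G_0|\rho|},\qquad|(z^\pm)'|\lesssim G_0^6|\rho|^2|\delta^\pm|,
\]
where $m^\pm$ is a holomorphic function of $(s,x,h)$, periodic in $t$.
\end{lem}

\begin{proof}
We omit the signs. Let $\Lambda(h)=F_0(s,x,h)-\partial_xg\cdot F(s,x,h)$. The graph of $g$ is invariant, which means that $\partial_sg=\Lambda(g)$. Hence $\delta'=\Lambda(h)-\Lambda(g)$, and we take $m=\int_0^1\partial_h\Lambda(g+\lambda\delta)\,d\lambda$. By \eqref{eq:F} and \eqref{eq:g}, $|\Lambda|\lesssim G_0^3|\rho|R^{-3}$ for $|h|R<1/20$. Cauchy's estimate in $h$ gives $|m|\lesssim G_0^3|\rho|R^{-2}=1/(G_0|\rho|)$.

Similarly, $z$ is constant along solutions in the graph. So $z'=\partial_xz\cdot(F(s,x,h)-F(s,x,g))$, and $|\partial_hF|\lesssim G_0^3|\rho|R$.
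\end{proof}

\subsection{Matching at perihelion}
Set $s=0$. For each $t$, both maps $(\theta,G)\mapsto z^\pm$ are $O(G_0^{-3})$-close to the identity, by \eqref{eq:half}. Given $(t,z)$, let $x$ be the point with time $t$ and $z^-(0,x)=z$. Let $H^\pm$ be the values of $H$ at the two points $(x,g^\pm(0,x))$. We define
\[
\Sigma(t,z)=(\alpha^+,I^+)=z^+(0,x),\qquad\Delta(t,z)=H^--H^+ .
\]
At fixed $x$ we have $\partial_hH=1-V_r\,\partial_hr=1+O(G_0^{-4})$. Therefore
\begin{equation}\label{eq:Dg}
\Delta=(1+O(G_0^{-4}))\,(g^--g^+)(0,x).
\end{equation}
So at a zero of $\Delta$, the incoming solution with label $z$ continues as the outgoing solution with label $\Sigma(t,z)$.

Both functions are holomorphic for $|\Im t|,|\Im\alpha|,|I-G_0|<1$ and $|\zeta|<G_0^{-2}$. On this domain,
\begin{equation}\label{eq:crude}
\Sigma(t,z)-z=O(G_0^{-3}),\qquad\Delta=O(G_0^{-6}).
\end{equation}
The same bounds hold on a larger domain in $(t,\alpha,I)$, and hence for the first and second derivatives in these variables. For real arguments, $\Sigma$ and $\Delta$ do not depend on $G_0$. In particular they are defined on a neighbourhood of $\T\times\A$.

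\begin{lem}\label{lem:loop}
On the real domain, the form $I^+d\alpha^+-I\,d\alpha-\Delta\,dt$ is exact. On the complex domain,
\begin{equation}\label{eq:loop}
\partial_t\Sigma=\partial_I\Delta\;\partial_\alpha\Sigma-\partial_\alpha\Delta\;\partial_I\Sigma,\qquad\int_0^{2\pi}\Delta\,dt=\int_0^{2\pi}\big(I^+-I^+|_{t=0}\big)\,\partial_t\alpha^+\,dt .
\end{equation}
\end{lem}

\begin{proof}
Take a smooth closed loop of real parameters $(\tau,\alpha,I)$, with $\tau,\alpha\in\T$, and the corresponding tube of incoming or of outgoing solutions. The integral of the Poincar\'e--Cartan form $y\,dr+G\,d\theta-H\,dt$ over the section $s=\text{const}$ of the tube does not depend on $s$. On such a section $y\,dr=2s\,dG-sG\,d\log(1+\eta)$, whose integral is $s\oint\log(1+\eta)\,dG$.

Let $|s|\to\infty$, with constants depending on the loop. We have $d\bar x=O(|s|^3)$. By \eqref{eq:half} and Cauchy's estimate in $\bar x$,
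\[
dt=O(|s|^3),\quad dG=O(1),\quad d\theta=d\alpha+O(|s|^{-1}),\quad\eta=O(s^{-4}),\quad H=O(s^{-6}),\quad G\to I .
\]
So the integral equals $\oint I\,d\alpha$. At $s=0$ it is $\oint(G\,d\theta-H^\pm dt)$. We apply this to the two tubes over one loop of points $x$ and subtract, which proves exactness.

Integration over a circle $z=\text{const}$ gives the second identity in \eqref{eq:loop}. Differentiation gives
\[
dI^+\wedge d\alpha^+=dI\wedge d\alpha+d\Delta\wedge dt .
\]
The vector field $\partial_t-\partial_I\Delta\,\partial_\alpha+\partial_\alpha\Delta\,\partial_I$ lies in the kernel of the right-hand side. Since $dI^+$ and $d\alpha^+$ are independent, it annihilates both, and this is the first identity. Both identities extend analytically to complex $(t,\alpha,I,\zeta)$.
\end{proof}

\section{The splitting of the parabolic manifolds}\label{sec:split}

Let $Q(a)=\{|\Im t|<a,\ |\Im\alpha|<a,\ |I-G_0|<aG_0^{-2},\ |\zeta|<G_0^{-2}\}$, and put
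\[
\E(I)=\kappa\sqrt{\frac{\pi}{8I}}\;e^{-I^3/3},\qquad\mathcal M(t)=-\E(I)\big[(1-2\mu)\sin(t-\alpha)+12\,\zeta I^2\sin(t-2\alpha)\big].
\]
On $Q(1)$ we have $|\E(I)|\asymp\E_0:=\E(G_0)$.

\begin{thm}\label{thm:split}
On $Q(1/4)$ we have $\Delta=\mathcal M+o(\E_0)$.
\end{thm}

Fix $(\alpha,I,\zeta)$ as in $Q(1/4)$. We work on the segment $s=i\sigma$, $|\sigma|\le\sigma_0$, where $u(i\sigma_0)=i(\frac13-2KG_0^{-3})$. It lies in $D^+\cap D^-$. The function $Y(\sigma)=\Im\psi(i\sigma)$ is odd, and it is increasing by \eqref{eq:size}. Put $Y_0=Y(\sigma_0)$. At the upper endpoint $e^{if}\asymp\rho\asymp G_0^{-3/2}$ by \eqref{eq:local}, so there
\begin{equation}\label{eq:top}
R\asymp G_0^{1/2},\qquad e^{-Y_0}\asymp G_0^{3/2}e^{-G_0^3/3}.
\end{equation}
Let $\mathcal C$ be the union of the two paths of Lemma \ref{lem:path} issuing from $i\sigma_0$, oriented from left to right. The following computation is done in Appendix \ref{app:B}.

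\begin{lem}\label{lem:Mel}
For $\Im\tau=-Y_0$, let $M(\tau)=-I^3\int_{\mathcal C}V_t(I^2\rho,\alpha+f,\tau+I^3u)\,du$. The coefficients of $e^{i\tau}$ in $M(\tau)$ and in $\mathcal M(\tau)$ differ by $o(\E_0)$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:split}]
\emph{Step 1: reduction to a function of $\tau$.} For $|\Im\tau+Y(\sigma)|\le1$, let $\delta(s,\tau)$ and $m(s,\tau)$ be the values of $\delta^+$ and $m^+$ on the \emph{incoming} solution with parameters $(\tau,\alpha,I)$. They are holomorphic and periodic in $\tau$, and $\partial_s\delta=m\delta$. Write $m=\sum_lm_l(s)e^{il\tau}$. By Lemma \ref{lem:gap},
\[
|m_l(i\sigma)|\,e^{lY(\sigma)+|l|}\lesssim1/(G_0\rho).
\]
Let $k_l$ be the primitive of $m_l$ that vanishes at $i\sigma_0$ if $l\ge0$, and at $-i\sigma_0$ if $l<0$. Since $Y$ is increasing and $\int_{-\sigma_0}^{\sigma_0} d\sigma/\rho=2|f(i\sigma_0)|\lesssim\log G_0$, we get
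\[
|k_l(i\sigma)|\,e^{lY(\sigma)+|l|}\lesssim\eps .
\]
Hence $k=\sum_lk_le^{il\tau}$ satisfies $k=O(\eps)$ and $\partial_sk=m$ for $|\Im\tau+Y(\sigma)|\le1/2$. It follows that
\[
\delta e^{-k}=\sum_l\chi_le^{il\tau},
\]
with coefficients $\chi_l$ that do not depend on $\sigma$.

\emph{Step 2: the nonzero harmonics.} Take $\sigma=\sigma_0$ and $\Im\tau=-Y_0$. Then $\delta=O(R^{-3})$, so $|\chi_l|\lesssim e^{-lY_0}$ for $l>0$. Let $h^+$ be the energy of the outgoing solution with the same parameters $(\tau,\alpha,I)$. By \eqref{eq:half} and \eqref{eq:g},
\[
\delta e^{-k}=h^--h^++O(\eps R^{-3}).
\]
On both solutions $\eta$, $N-1$ and $x^\pm-\bar x$ are $O(\eps)$. Up to an error $O(\eps\js|\rho|^{-1}R^{-3})$, the derivative $(h^\pm)'$ is therefore equal to the value of
\[
(srV_r+V_\theta)/\rho=dV/ds-I^3\rho\,V_t
\]
on the parabola. We integrate over $\mathcal C$ and use \eqref{eq:int}, obtaining $\delta e^{-k}=M(\tau)+O(\eps R^{-3})$.

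By \eqref{eq:top}, $\eps R^{-3}e^{-Y_0}\asymp G_0^{-1/2}(\log G_0)\,\E_0=o(\E_0)$. So Lemma \ref{lem:Mel} shows that $\chi_1$ is the coefficient of $e^{i\tau}$ in $\mathcal M$, up to $o(\E_0)$. The lower endpoint gives the conjugate statements for $l<0$.

Now take $\sigma=0$. The harmonics with $|l|\ge2$ add up to $O(e^{-2Y_0})=o(\E_0)$. Using \eqref{eq:Dg} and $t=\tau+O(\eps)$, we find
\[
\Delta=(1+o(1))\,\chi_0+\mathcal M+o(\E_0)\qquad\text{for }|\Im t|<1/4 .
\]
Averaging over real $t$ gives $|\chi_0|\le2|\Delta^{[0]}|+o(\E_0)$. Hence
\begin{equation}\label{eq:almost}
\Delta=\mathcal M+o(\E_0)+O(|\Delta^{[0]}|)\qquad\text{on }Q(1/4).
\end{equation}

\emph{Step 3: the mean.} Let $\|\Delta\|$ be the supremum of $|\Delta|$ on $Q(1/4)$, and put $\ell=(G_0\|\Delta\|)^{1/2}$. By \eqref{eq:crude}, $\ell=O(G_0^{-5/2})$. So from any point of $Q(1/4)$ we can move $\alpha$ or $I$ along some segment of length $\ell$ without leaving $Q(1/4)$. Taylor's formula and \eqref{eq:crude} give
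\[
|\partial_\alpha\Delta|+|\partial_I\Delta|\lesssim\|\Delta\|/\ell+G_0^{-6}\ell\lesssim(\|\Delta\|/G_0)^{1/2}.
\]
By the first identity in \eqref{eq:loop}, $\partial_t\Sigma$ obeys the same bound. By the second, $|\Delta^{[0]}|\lesssim\|\Delta\|/G_0$. Inserting this in \eqref{eq:almost} gives first $\|\Delta\|\lesssim\E_0$, and then the theorem.
\end{proof}

\section{Analysis of the scattering maps}\label{sec:scat}

In this section we prove Theorem \ref{thm:scat}. To estimate at a real point $z=(\alpha,I)\in\A$, we take $G_0=I$.

\subsection{Definition of the maps}
Theorem \ref{thm:split} and Cauchy's estimate give $\partial_\alpha\Delta=O(\E_0)$ and $\partial_I\Delta=O(G_0^2\E_0)$ on $Q(1/8)$. By \eqref{eq:crude} and \eqref{eq:loop},
\begin{equation}\label{eq:dt}
\partial_t\alpha^+=O(G_0^2\E_0),\qquad\partial_tI^+=-\partial_\alpha\Delta+O(\E_0/G_0)\qquad\text{on }Q(1/8).
\end{equation}

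Choose $c$ so small that $12\zeta(G_2+4)^2\le(1-2\mu)/100$. For $G_*$ large, the function $t\mapsto\Delta/((1-2\mu)\E_0)$ and its derivative are then within $1/50$ of $-\sin(t-\alpha)$ and its derivative. So $\Delta(\cdot,z)$ has exactly two zeros $t_0(z),t_1(z)$ in $\T$. They are simple, and $|t_j-\alpha-j\pi|<1/40$. We define
\begin{equation}\label{eq:P}
\PP_j(z)=\Sigma(t_j(z),z),\qquad j=0,1.
\end{equation}
Implicit differentiation gives $\partial_zt_j=O(I^2)$. Hence $\PP_j-\mathrm{Id}=O(I^{-3})$ in $C^1$, by \eqref{eq:crude} and \eqref{eq:dt}. Restricting the form of Lemma \ref{lem:loop} to the graph $t=t_j(z)$ shows that $I_j\,d\alpha_j-I\,d\alpha$ is exact.

\subsection{The difference between the two maps}
By \eqref{eq:dt} and Theorem \ref{thm:split},
\[
\partial_t(I^+-\Delta)=-(\partial_t+\partial_\alpha)\mathcal M+o(\E_0)=-12\,\zeta I^2\E(I)\cos(t-2\alpha)+o(\E_0)\qquad\text{on }Q(1/8).
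\]
For $\zeta=0$ the Jacobi integral $G-H$ is conserved. Evaluating it on the two solutions gives $I^+-\Delta=I$, so the error term vanishes at $\zeta=0$. This term is holomorphic for $|\zeta|<G_0^{-2}$. By Schwarz's lemma it is $o(|\zeta|G_0^2\E_0)$.

We integrate from $t_0$ to $t_1$, where $\Delta$ vanishes:
\[
I_1-I_0=12\,\zeta I^2\E(I)\,\big[\sin(t_0-2\alpha)-\sin(t_1-2\alpha)+o(1)\big].
\]
The bracket is within $1/20+o(1)$ of $-2\sin\alpha$, and $2\cos1>1.08$. Together with \eqref{eq:dt}, this gives
\begin{equation}\label{eq:diff}
I_1-I_0\ge12\,\zeta I^2\E(I),\qquad|\alpha_1-\alpha_0|\le C_1I^2\E(I)\qquad\text{for }|\alpha+\pi/2|\le1,
\end{equation}
where $C_1$ depends only on $\mu$. So \eqref{eq:steep} holds with $\gamma=\zeta/C_1$.

\subsection{The effect of one passage}
The next lemma shows that $\alpha_0>\alpha$ and $|I_0-I|\lesssim(\zeta/I)(\alpha_0-\alpha)$. For $G_*$ large, this gives \eqref{eq:flat} with the same $\gamma$ and completes the proof of Theorem \ref{thm:scat}.

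\begin{lem}
On $\A$ we have $I_0-I=O(\zeta I^{-5})$ and $\alpha_0-\alpha=\frac{3\pi\kappa}2I^{-4}+O(I^{-6})$.
\end{lem}

\begin{proof}
Consider the real orbit that is incoming with label $z$ and outgoing with label $\PP_0(z)$. By \eqref{eq:ode}, \eqref{eq:half} and \eqref{eq:crude}, along the whole orbit
\[
r=I^2\rho\,(1+O(I^{-3})),\qquad\theta=\alpha+f+O(I^{-3}),\qquad t'=I^3\rho\,(1+O(I^{-3})).
\]
Also $H=O(r^{-3})$ and $|\dot q|\lesssim r^{-1/2}\lesssim1/I$. In particular $\int r^{-k}dt\lesssim I^{3-2k}$ for $k=3,4$.

We shall use one integration by parts. Let $\Phi(q,t)$ be periodic in $t$, with $|\Phi|+r|\nabla\Phi|\lesssim b\,r^{-3}$ for $r\ge I^2/3$. Put $W=\int_0^t(\Phi-\Phi^{[0]})\,dt$ at fixed $q$. Then $W$ is periodic and obeys the same bounds, so along the orbit
\begin{equation}\label{eq:avg}
\int(\Phi-\Phi^{[0]})\,dt=-\int\nabla W\cdot\dot q\,dt=O(bI^{-6}).
\end{equation}

We have $\frac d{dt}(G-H)=V_\theta+V_t$. By \eqref{eq:mean} and $\zeta\le I^{-2}$, it follows that $G=I+O(I^{-5})$ along the orbit. Applying \eqref{eq:avg} with $b=\zeta$,
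\[
I_0-I=\int V_\theta^{[0]}\,dt+O(\zeta I^{-6})=O(\zeta^2I^{-3}+\zeta I^{-5})=O(\zeta I^{-5}).
\]

The velocity tends to zero at both ends of the orbit, so $\ddot q=-e^{i\theta}\dot\theta/G+\nabla V$ has integral zero. The angle $\theta$ increases from $\alpha-\pi$ to $\alpha_0+\pi$. Hence
\[
\int\nabla V\,dt=\int\frac{e^{i\theta}}G\,d\theta=\frac iI\,(e^{i\alpha_0}-e^{i\alpha})+O(I^{-7}).
\]
On the other hand, by \eqref{eq:mean} and by \eqref{eq:avg} with $b=I^{-2}$, the left-hand side equals, up to $O(I^{-7})$,
\[
-\frac{3\kappa}4\int\frac{e^{i\theta}}{r^4}\,dt=-\frac{3\kappa e^{i\alpha}}{4I^5}\int_{-\pi}^\pi(1+\cos f)^2e^{if}\,df+O(I^{-8})=-\frac{3\pi\kappa e^{i\alpha}}{2I^5}+O(I^{-8}).
\]
Comparing the two expressions gives the formula for $\alpha_0-\alpha$.
\end{proof}

\section{Shadowing of the chains}\label{sec:shad}

In this section all variables are real. Let $\Pi$ be the set of perihelia $s=0$ with $t\in\mathbb R$, $G_1-4<G<G_2+4$ and $|h|G^2<1/50$. On $\Pi$ we have $r\ge G_1^2/3$. There are two systems of coordinates on $\Pi$, namely $(t,z^-,\delta^-)$ and $(t,z^+,\delta^+)$. They are related by
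\begin{equation}\label{eq:change}
z^+=\Sigma(t,z^-),\qquad\delta^+=\delta^-+(g^--g^+).
\end{equation}
Here $g^--g^+$ is a continuous function of $(t,z^-)$, periodic in $t$. By \eqref{eq:Dg} it has the sign of $\Delta(t,z^-)$.

\begin{lem}\label{lem:ret}
Let $w_*\in\Pi$ have $\delta^+=0$ and $z^+=z\in\A$. If $w\in\Pi$ is close to $w_*$ and $\delta^+(w)<0$, then along its orbit $r$ increases and then decreases until a next perihelion $\mathcal R(w)\in\Pi$. The map $\mathcal R$ is continuous, and as $w\to w_*$,
\[
t(\mathcal R(w))\to\infty,\qquad z^-(\mathcal R(w))\to z,\qquad\delta^-(\mathcal R(w))\to0 .
\]
\end{lem}

\begin{proof}
Take $G_0=I(z)$. As long as Lemma \ref{lem:gap} applies on a real interval, $\delta^\pm$ changes by a factor between $1/2$ and $2$, and $\log G$ changes by $O(G_0^{-4})$. Moreover $|h|R\le|\delta^\pm|R+O(G_0^{-4})$. So, for an orbit with $G$ initially close to $G_0$, that lemma keeps applying while $|\delta^\pm|R<1/50$. In the rest of the proof, constants may depend on $G_0$.

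\emph{The far region.} Let $L$ be large, and suppose that an orbit crosses $r=L$ outwards with $|h|\le1/L$ and $|G-G_0|\le1$. While $r\ge L$, $|h|\le2/L$ and $|G-G_0|\le2$, we have
\[
|\dot q|\lesssim L^{-1/2},\qquad\ddot r=\frac{G^2}{r^3}-\frac1{r^2}+V_r\le-\frac1{2r^2},\qquad\text{hence}\qquad\int\frac{dt}{r^2}\lesssim L^{-1/2}.
\]
Since $|\dot\theta|+|\dot G|\lesssim r^{-2}$ and $|\dot h|\lesssim r^{-4}|\dot q|$, it follows that
\begin{equation}\label{eq:far}
\theta\text{ and }G\text{ vary by }O(L^{-1/2}),\qquad h\text{ varies by }O(L^{-3}).
\end{equation}
In particular, all these estimates persist for as long as $r\ge L$.

\emph{The orbit turns back.} Let $\nu=-\delta^+(w)>0$ be small. Lemma \ref{lem:gap} applies, with $r$ increasing, until $r=\nu^{-1/2}$. There $h=\delta^++O(\nu^{3/2})$ and $-2\nu\le\delta^+\le-\nu/2$. By \eqref{eq:far} with $L=\nu^{-1/2}$, we have $h\le-\nu/3$ while $r\ge L$. Thus $r\le3/\nu$, so $\ddot r$ stays below a negative constant and $\dot r$ becomes negative.

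\emph{The way in.} Now fix a large $L$ and take $w$ close enough to $w_*$. Its orbit crosses $r=L$ close to where the orbit of $w_*$ does. By \eqref{eq:half}, at that moment
\[
h=O(L^{-3}),\qquad(\theta,G)=z+(\pi,0)+O(L^{-1/2}).
\]
Since $r$ is concave while $r\ge L$ and $\dot r$ becomes negative, the orbit comes back to $r=L$. By \eqref{eq:far}, the same two estimates hold then. At that point $s=-S$ with $S\asymp L^{1/2}$, and $f=-\pi+O(1/S)$. So \eqref{eq:half} gives $\delta^-=O(S^{-6})$ and $z^-=z+O(1/S)$ in $\T\times\mathbb R$.

By Lemma \ref{lem:gap} the orbit reaches $s=0$ with $\delta^-=O(S^{-6})$. On the way, $z^-$ changes by $O(S^{-6}\int_{-S}^0\rho^2ds)=O(1/S)$. Since $L$ is arbitrary, the limits of $z^-$ and $\delta^-$ follow. The zeros of $\dot r$ on this orbit segment are simple, so $\mathcal R$ is continuous. The return time tends to infinity because the orbit of $w_*$ never turns back.
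\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:shad}]
Call $w\in\Pi$ \emph{good} if it is the end of an orbit segment, possibly of length zero, that lies in $\{r\ge G_1^2/3\}$ and starts at a point of $\Pi$ with $G<G_1-\frac12$. Call $z\in\operatorname{int}\A$ \emph{accessible} if there is a continuous arc of good points $w(\lambda)$, $0\le\lambda\le1$, such that
\[
\delta^+(w(\lambda))<0\ \text{ for }\lambda<1,\qquad\delta^+(w(1))=0,\qquad z^+(w(1))=z .
\]
The point $z_0$ is accessible: fix $t$ and $z^+=z_0$, and let $\delta^+$ increase to $0$.

We claim that if $z$ is accessible and $\PP_j(z)\in\operatorname{int}\A$, then $\PP_j(z)$ is a limit of accessible points. By Lemma \ref{lem:ret}, the points $\mathcal R(w(\lambda))$ with $\lambda<1$ close to $1$ form a curve of good points, along which $t\to\infty$, $z^-\to z$ and $\delta^-\to0$. Fix a small $\beta>0$. For every large integer $k$, this curve has a subarc on which $t-2\pi k$ stays in $[t_j(z)-\beta,t_j(z)+\beta]$ and runs from one end to the other.

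The function $\Delta(\cdot,z)$ changes sign at $t_j(z)$. By \eqref{eq:change}, $\delta^+$ has opposite signs at the two ends of the subarc when $k$ is large. Start at the negative end and stop at the first zero of $\delta^+$. The value of $z^+$ there is accessible. By \eqref{eq:change}, it is as close as we wish to $\Sigma(t_j(z),z)=\PP_j(z)$ if $\beta$ is small and $k$ is large. This proves the claim.

Since $\PP_j$ is continuous, the claim remains true if $z$ is only a limit of accessible points. By induction, $z_n$ is such a limit. As $I(z_n)>G_2+1$, there is a good point with $G>G_2$.
\end{proof}

\appendix

\section{The Kepler parabola in complex time}\label{app:A}

\begin{proof}[Proof of Lemma \ref{lem:path}]
If $s=2\sinh w$, then $3u=\sinh3w$. So the slit $u$-plane corresponds to the strip $|\Im w|<\pi/6$. There $f$ is holomorphic and $|s^2+4|=4|\cosh w|^2\ge3$. Let $d$ be the distance from $u$ to $\{\pm i/3\}$. The identity $9u^2+1=\rho^2(s^2+4)$ gives
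\begin{equation}\label{eq:d}
\js\asymp(1+d)^{1/3},\qquad|\rho|^2\asymp d\,\js .
\end{equation}
The same identity and $e^{if}=2\rho/(1-is)^2$ show that, near $u=i/3$,
\begin{equation}\label{eq:local}
\rho=v^{1/2}(1+O(d^{1/2})),\qquad e^{if}=\tfrac12v^{1/2}(1+O(d^{1/2})),\qquad v=2i(u-i/3),
\end{equation}
with the principal square root.

On $D^\pm$ we have $d\ge KG_0^{-3}/\sqrt2$. With \eqref{eq:d} and $\cos f=1/\rho-1$, this gives the first two bounds in \eqref{eq:size}. Next, $d\psi/du=I^3-\rho^{-2}=I^3(1+O(1/K))$ and $|\arg I^3|<3/10<\pi/8$. So the third bound holds for $K$ large.

The paths are the solutions of $du/d\lambda=\pm(d\psi/du)^{-1}$ for $\lambda\ge0$. Their tangents make an angle less than $\pi/8$ with the horizontal, so they stay in $D^\pm$. Let $u_0$ be the origin of a path. The displacement $u-u_0$ makes an angle less than $7\pi/8$ with both $u_0-i/3$ and $u_0+i/3$. Hence $d\asymp d_0+\ell$ along the path, where $d_0=d(u_0)$ and $\ell$ is the arclength. Therefore
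\[
\int d^{-a}(1+d)^{-b}\,\frac{|du|}d\lesssim\begin{cases}d_0^{-a}(1+d_0)^{-b}&\text{if }a>0,\ b\ge0,\\ \log G_0&\text{if }a=0,\ b>0.\end{cases}
\]
By \eqref{eq:d}, $|ds|=|du|/|\rho|\asymp|\rho|\js^{-1}|du|/d$. So the three estimates in \eqref{eq:int} are the cases $(a,b)=(\frac k2,\frac k6)$, $(\frac12,\frac12)$ and $(0,\frac13)$.
\end{proof}

\section{The potential and the Melnikov function}\label{app:B}

\subsection{Proof of Lemma \ref{lem:V}}
For small $\xi$, the map $E\mapsto t+\zeta\sin E$ is a contraction of the disc $|E-t|\le1$. Its fixed point is $E=t+\zeta\sin t+O(\xi^2)$. Hence, for bounded $\Im(t-\theta)$,
\begin{equation}\label{eq:X}
X_\pm:=Z(\pm t)\,e^{\mp i\theta}=e^{\pm i(t-\theta)}\Big(1+\frac\zeta2e^{\pm it}-\frac{3\zeta}2e^{\mp it}+O(\xi^2)\Big)=O(1).
\end{equation}
For real arguments and real $\lambda$ we have $|q-\lambda Z|^2=(r-\lambda X_+)(r-\lambda X_-)$. We take $\lambda=\mu$ and $\lambda=\mu-1$ and use the binomial series. This extends $V$ holomorphically, with
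\begin{equation}\label{eq:exp}
\begin{split}
V={}&\frac\kappa{8r^3}\big(3X_+^2+2X_+X_-+3X_-^2\big)\\
&-\frac{\kappa(1-2\mu)}{16r^4}\big(5X_+^3+3X_+^2X_-+3X_+X_-^2+5X_-^3\big)+O(|r|^{-5}).
\end{split}
\end{equation}

Now let $\Im t$ be bounded. By \eqref{eq:X}, the first term of \eqref{eq:exp} has mean $\kappa r^{-3}(\frac14+O(\zeta^2))$. The rest is $O(|r|^{-4})$. For $\zeta=0$, both parts depend on $t$ and $\theta$ only through $t-\theta$. So \eqref{eq:mean} follows from Schwarz's lemma in $\zeta$. All these bounds hold on slightly larger complex domains, and Cauchy's estimate gives the statements about derivatives.\qed

\subsection{Proof of Lemma \ref{lem:Mel}}
The contour $\mathcal C$ makes an angle less than $\pi/8$ with the horizontal, so it stays at distance $\gtrsim1$ from $-i/3$. On it, $d\asymp|u-i/3|$ and
\[
|e^{it}|=|e^{if}|\lesssim\min(1,d^{1/2}),\qquad|e^{iI^3u}|=e^{-Y_0}|e^{if}|,\qquad\xi+1/R\lesssim G_0^{-1/2}.
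\]
Inserting \eqref{eq:X} in \eqref{eq:exp} and extracting the first harmonic, we get
\[
V^{[1]}e^{it}=-\kappa\Big(\frac{3(1-2\mu)e^{-i\theta}}{16r^4}+\frac{9\zeta e^{-2i\theta}}{8r^3}+\frac\zeta{4r^3}\Big)e^{it}+O\Big(\frac1{G_0R^3}\Big).
\]
The third term can be absorbed in the error, because $|\zeta e^{it}|\lesssim G_0^{-2}$.

The coefficient of $e^{i\tau}$ in $M$ is $M_1=-iI^3e^{-i\tau}\int_{\mathcal C}V^{[1]}e^{it}\,du$. By \eqref{eq:int} and \eqref{eq:top}, the error contributes
\[
O\Big(e^{-Y_0}\int_{\mathcal C}R^{-2}|ds|\Big)=O(G_0^{-1}e^{-G_0^3/3})=o(\E_0).
\]
Thus
\[
M_1=i\kappa\Big(\frac{3(1-2\mu)e^{-i\alpha}}{16I^5}J_1+\frac{9\zeta e^{-2i\alpha}}{8I^3}J_2\Big)+o(\E_0),\qquad J_n=\int_{\mathcal C}\rho^{n-5}e^{-inf}e^{iI^3u}\,du .
\]

By \eqref{eq:d} and \eqref{eq:local}, $\rho^{n-5}e^{-inf}=2^nv^{-5/2}+O(d^{-2})$ on all of $\mathcal C$, for $n=1,2$. The remainder contributes $O(e^{-Y_0}\int_{\mathcal C} d^{-3/2}|du|)=O(G_0^3e^{-G_0^3/3})$ to $J_n$. In the main term we substitute $\omega=I^3(u-i/3)$. The new contour passes below $0$ and has bounded imaginary part, so it can be moved to $\mathbb R-i$. Laplace's formula for the Gamma function gives
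\[
\int_{\mathbb R-i}(i\omega)^{-5/2}e^{i\omega}\,d\omega=\frac{2\pi}{\Gamma(5/2)}=\frac{8\sqrt\pi}3 .
\]
Hence $J_n=\frac{2^n}3\sqrt{2\pi}\,I^{9/2}e^{-I^3/3}(1+O(G_0^{-3/2}))$, and
\[
M_1=\frac i2\,\E(I)\big[(1-2\mu)e^{-i\alpha}+12\,\zeta I^2e^{-2i\alpha}\big]+o(\E_0).
\]
The main term is the coefficient of $e^{i\tau}$ in $\mathcal M(\tau)$.\qed

\begin{thebibliography}{DKRS}

\bibitem[Ar]{Ar} V.~I. Arnold, \emph{Instability of dynamical systems with several degrees of freedom}, Soviet Math. Dokl. 5 (1964).

\bibitem[BCS]{BCS} I. Baldom\'a, O. Castej\'on and T.~M. Seara, \emph{Breakdown of a 2D heteroclinic connection in the Hopf-zero singularity (I)}, arXiv:1608.01115.

\bibitem[Bo]{Bo} S. Bolotin, \emph{Symbolic dynamics of almost collision orbits and skew products of symplectic maps}, Nonlinearity 19 (2006).

\bibitem[DKRS]{DKRS} A. Delshams, V. Kaloshin, A. de la Rosa and T.~M. Seara, \emph{Global instability in the restricted planar elliptic three body problem}, Comm. Math. Phys. 366 (2019); arXiv:1501.01214.

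\bibitem[DLS]{DLS} A. Delshams, R. de la Llave and T.~M. Seara, \emph{Geometric properties of the scattering map of a normally hyperbolic invariant manifold}, Adv. Math. 217 (2008).

\bibitem[GT]{GT} V. Gelfreich and D. Turaev, \emph{Arnold diffusion in a priori chaotic symplectic maps}, Comm. Math. Phys. 353 (2017); arXiv:1406.2945.

\bibitem[GLS]{GLS} M. Gidea, R. de la Llave and T.~M. Seara, \emph{A general mechanism of diffusion in Hamiltonian systems: qualitative results}, Comm. Pure Appl. Math. 73 (2020); arXiv:1405.0866.

\bibitem[GMSS]{GMSS} M. Guardia, P. Mart\'in, L. Sabbagh and T.~M. Seara, \emph{Oscillatory orbits in the restricted elliptic planar three body problem}, Discrete Contin. Dyn. Syst. 37 (2017); arXiv:1506.04551.

\bibitem[GMS]{GMS} M. Guardia, P. Mart\'in and T.~M. Seara, \emph{Oscillatory motions for the restricted planar circular three body problem}, Invent. Math. 203 (2016).

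\bibitem[GP]{GP} M. Guardia and J. Paradela, \emph{Partially hyperbolic dynamics in the 3-body problem}, arXiv:2512.02133.

\bibitem[GPS]{GPS} M. Guardia, J. Paradela and T.~M. Seara, \emph{A degenerate Arnold diffusion mechanism in the restricted 3-body problem}, arXiv:2302.06973.

\bibitem[HW]{HW} X. Hu and L. Wu, \emph{Hyperbolic horseshoes in the planar elliptic restricted three-body problem for all positive primary masses and eccentricities $0<e<1$}, arXiv:2612.23487.

\bibitem[LC]{LC} P. Le Calvez, \emph{Drift orbits for families of twist maps of the annulus}, Ergodic Theory Dynam. Systems 27 (2007).

\bibitem[MP]{MP} R. Mart\'inez and C. Pinyol, \emph{Parabolic orbits in the elliptic restricted three body problem}, J. Differential Equations 111 (1994).

\bibitem[Moe]{Moe} R. Moeckel, \emph{Generic drift on Cantor sets of annuli}, Contemp. Math. 292 (2002).

\bibitem[Mos]{Mos} J. Moser, \emph{Stable and random motions in dynamical systems}, Princeton University Press, 1973.

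\bibitem[Sa]{Sa} D. Sauzin, \emph{A new method for measuring the splitting of invariant manifolds}, Ann. Sci. \'Ecole Norm. Sup. 34 (2001).

\end{thebibliography}

\end{document}
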